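# On entropy tensorization and entropic convergence for networks of PDMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Piecewise Deterministic Markov Processes which satisfy a Doeblin condition and interact weakly, along an arbitrary graph, through their jump rates. Such a network is in general not reversible, its semigroup does not regularize, and its invariant law is not explicit. We prove that this law satisfies an approximate tensorization of entropy with a constant independent of $N$. When the rates are sums of local terms, or when the components have resets, the relative entropy and the variance then decay at a rate independent of $N$. No regularity of the initial condition is needed, and there is no additive error. Networks of TCP processes are an example.

## 1 Introduction

Convergence rates for Piecewise Deterministic Markov Processes (PDMP) are most often obtained by coupling, as in [1, 5] for the TCP process. Monmarché [15] showed that functional inequalities can also be used. A balance condition between the flow and the jumps, together with a Poincaré or log-Sobolev inequality for the invariant law, yields a decay of variance or entropy. The bounds of [15] involve the gradient of the initial datum, and the inequalities are established there for one-dimensional examples. Many models, however, are large networks of connections or neurons. For these one would like the relative entropy to be controlled by its own initial value, at a rate which does not depend on the size of the network. We prove such a bound.

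For $i\in[N]=\{1,\dots,N\}$, let $E_i$ be a Polish space carrying a continuous semiflow and a finite jump kernel $J_i(x_i,dy)$. We assume that they define a non-explosive PDMP, called the *free component*, with generator $L_i$ and semigroup $P^i_t$. The free jump rates may be unbounded or may vanish. Let $Q_i$ be a Markov kernel on $E_i$ and $\lambda_i$ a measurable function on $E\times E_i$, where $E=\prod_i E_i$. The network $X=(X_1,\dots,X_N)$ has generator

$$
Lf(x)=\sum_{i}L_if(x)+\sum_i\int\big(f(x^{i,y})-f(x)\big)\,\lambda_i(x,y)\,Q_i(x_i,dy),
\tag{1}
$$

where $x^{i,y}$ is $x$ with its $i$-th coordinate replaced by $y$. We call the jumps in the second sum *coupled jumps* and write $P_t$ for the semigroup. Two assumptions are in force unless stated otherwise.

* **(A1)** There are $\alpha\in(0,1/2]$ and probability measures $m_i$ such that $P^i_1(x_i,\cdot)\ge\alpha m_i$ for all $i$ and $x_i$.
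* **(A2)** $0<\lambda_-\le\lambda_i\le\lambda_+<\infty$ for all $i$.

The time $1$ in (A1) is a choice of unit. The kernel $Q_i(x_i,\cdot)$ may charge $x_i$ itself, so (A2) allows the effective rate to vanish as a function of $x_i$.

Since $P_1(x,\cdot)\ge(\alpha e^{-\lambda_+})^N\bigotimes_i m_i$, there is a unique invariant law $\mu$, and $P_n(x,\cdot)\to\mu$ in total variation. We measure the interaction by its Dobrushin coefficients. Set $\gamma_{ii}=0$ and, for $j\ne i$,

$$
\gamma_{ij}=\sup\big\{|\lambda_i(x,y)-\lambda_i(x',y)| : y\in E_i,\ x,x'\text{ differ only at }j\big\},
\qquad
\varepsilon=\max_i\max\Big(\sum_j\gamma_{ij},\sum_j\gamma_{ji}\Big).
$$

Let $H(\nu|\mu)$ be the relative entropy, and let $x_{-i}=(x_j)_{j\neq i}$. For a law $\nu$ on $E$ and $f\ge0$, write

$$
\operatorname{Ent}_\nu f=\nu(f\log f)-\nu f\,\log\nu f,\qquad
\operatorname{Ent}^i_\nu f=\operatorname{Ent}_\nu f-\operatorname{Ent}_\nu\big(\nu(f\,|\,x_{-i})\big).
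$$

We say that $\nu$ satisfies the *approximate tensorization* inequality $\mathcal T(c)$ if

$$
\operatorname{Ent}_\nu f\le c\sum_{i=1}^N\operatorname{Ent}^i_\nu f
\tag{2}
$$

whenever $f\log f$ is integrable. Product measures satisfy $\mathcal T(1)$. Inequality (2) lifts log-Sobolev and Poincaré inequalities from the one-site conditional laws to $\nu$, with no loss in the dimension.

The classical criteria for (2), such as those of Marton [14] and of Caputo, Menz and Tetali [3], are conditions on these conditional laws. For (1) the conditional laws are unknown. They need not be uniformly weakly dependent either, because a single coordinate can record an arbitrarily long history of jumps. Our first result only involves the dynamics.

**Theorem 1.** *There is a constant $K$, depending only on $\lambda_-$ and $\lambda_+$, with the following property. If $\varepsilon\le\alpha^2/(2K)$, then $\mu$ and all the laws $P_n(x,\cdot)$, $n\in\mathbb N$, $x\in E$, satisfy $\mathcal T(c)$ with*

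$$
c=\big(1-K\varepsilon/\alpha^2\big)^{-1}\le2 .
$$

To deduce convergence to equilibrium we use a decomposition of the rates, in the spirit of the Kalikow decompositions of [7].

* **(A3)** $\lambda_i(x,y)=\sum_{A\subset[N]\setminus\{i\}}\lambda_{i,A}(x_i,x_A,y)$ with $0\le\lambda_{i,A}\le w_{i,A}$, and for every $j$,
$$\sum_{(i,A)\,:\,j\in A\cup\{i\}}2^{|A|}w_{i,A}\le W .$$

The constant $W$ need not be small. On a graph of degree at most $\Delta$, any nearest-neighbour interaction satisfies (A3) with $W=(\Delta+1)2^\Delta\lambda_+$. Sums of pair interactions and sigmoids of weighted sums, on any graph, are treated in Section 4.

**Theorem 2.** *Assume $\varepsilon\le\alpha^2/(2K)$. Then for all $t\geq 0$, all laws $\nu$ on $E$ and all $f\in L^2(\mu)$,*

$$
H(\nu P_t|\mu)\le\theta_t\,H(\nu|\mu),\qquad \operatorname{Var}_\mu(P_tf)\le\theta_t\operatorname{Var}_\mu f,
\tag{3}
$$

*in each of the following cases.*

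1. *Under (A3), with $\theta_t=\exp\big(-\tfrac12\alpha e^{-2W}\lfloor t\rfloor\big)$.*
2. *If each component has resets at rate $\kappa>0$, meaning that $J_i(x_i,\cdot)\ge\kappa m_i'$ for some probability measure $m'_i$, with $\theta_t=e^{-\kappa t/2}$.*

In the second case, differentiating at $t=0$ gives $\operatorname{Var}_\mu f\le-\frac4\kappa\,\mu(fLf)$ on the domain of $L$. This is a dimension-free Poincaré inequality for the carré du champ.

To our knowledge, no bound of the form (3), uniform in $N$, was known for interacting PDMP with a non-explicit invariant law. The closest results are the following.

* For mean-field interactions, Monmarché [16] obtains by coupling a total variation bound of order $Ne^{-\rho t}$. Coupling alone does not imply (3), as Section 4.3 shows.
* Huang, Kopfer, Monmarché and Ren [9] prove a uniform entropy decay for weakly interacting mean-field kinetic *diffusions* out of equilibrium. Their proof rests on hypercontractivity. That route is not available here, since $P_t(x,\cdot)$ keeps an atom on the trajectory without jumps.
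* The criterion of Caputo, Münch and Salez [4] concerns finite chains and requires a $\mathcal W_\infty$ coupling condition. Marcovici and Taati [13] treat finite spins with a product invariant law. Hodara and Papageorgiou [8] prove Poincaré-type inequalities for pure jump neuron models.
* Monmarché and Wang [17] show that entropy decay fails for the Zig-Zag and Bouncy Particle samplers, although they converge in $L^2$. So for PDMP the first bound in (3) is strictly stronger than the second.

Our theorems are perturbative. Some smallness is necessary, since (1) includes low-temperature Ising dynamics, but we do not look for the optimal threshold.

As an application, consider $N$ TCP processes with linear rate which suffer additional losses due to one another:

$$
Lf(x)=\sum_i\Big[\partial_if(x)+\Big(x_i+g(x_i)\Big(a+\sum_{j\ne i}h_{ij}(x_i,x_j)\Big)\Big)\big(f(x^{i,\delta x_i})-f(x)\big)\Big].
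\tag{4}
$$

Here $x\in\mathbb R_+^N$, $\delta\in(0,1)$, $a>0$, and the functions $0\le g\le1$ and $h_{ij}\ge0$ are measurable. With $g(x)=x\wedge1$, the rate vanishes at the origin, as in [15].

**Proposition 3.** *There are $\varepsilon_0,\rho>0$, depending only on $\delta$ and $a$, with the following property. If the matrix $(\|h_{ij}\|_\infty)$ has all its row and column sums at most $\varepsilon_0$, then the invariant law of (4) satisfies $\mathcal T(2)$, and (3) holds with $\theta_t=2e^{-\rho t}$.*

The entropy in (3) is that of the law at time $t$. It is a different quantity from the entropy of $(P_tf)^2$ which is bounded in [15].

Section 2 derives the decay from the tensorization inequality, for interactions of any strength. Section 3 proves Theorem 1 by hiding one component and studying the corresponding nonlinear filter. Section 4 contains the examples, including Proposition 3. An elementary estimate on the Bayes formula is left to the Appendix.

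## 2 Exponential decay

In this section $\varepsilon$ is arbitrary. Fix a law $\nu=f\mu$ with finite entropy. For $S\subset[N]$, let $H(S)$ be the relative entropy of the marginals of $\nu$ and $\mu$ on $S$. Thus $H(S)=\operatorname{Ent}_\mu f_S$ with $f_S=\mu(f|x_S)$, and $H(S)$ increases with $S$.

We compare the dynamics with the erasure of some coordinates, a standard device for strong data processing inequalities [18]. Suppose that $X_t$ is realized as a function of a noise $\omega$, independent of $X_0$, and of the coordinates of $X_0$ in a set $R(\omega)$. Since $\mu P_t=\mu$, convexity and data processing give

$$
H(\nu P_t|\mu)\le\mathbb E\,H(R).
\tag{5}
$$

Let $S_p$ be the random set containing each site independently with probability $p$. The first lemma is an inequality of Shearer type.

**Lemma 4.** *If $\mu$ satisfies $\mathcal T(c)$, then $\mathbb E H(S_p)\le p^{1/c}H(\nu|\mu)$.*

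*Proof.* If $i\notin S$, then $\operatorname{Ent}^i_\mu f_S=0$. If $i\in S$, then $f_{S\setminus i}$ is a conditional expectation of $\mu(f_S|x_{-i})$, so Jensen's inequality gives $\operatorname{Ent}^i_\mu f_S\le H(S)-H(S\setminus i)$. Apply (2) to $f_S$. The polynomial $I(p)=\mathbb EH(S_p)$ then satisfies

$$
pI'(p)=\mathbb E\sum_{i\in S_p}\big(H(S_p)-H(S_p\setminus i)\big)\ge \frac{I(p)}{c}.
$$

Hence $p^{-1/c}I(p)$ is non-decreasing. ∎

**Lemma 5.** *Under (A3), $H(\nu P_1|\mu)\le\mathbb EH(S_{1-q})$ with $q=\alpha e^{-2W}$.*

*Proof.* We first construct the process on $[0,1]$. For each $i$, draw independently a Bernoulli variable $D_i$ of parameter $\alpha$ and a point $Y_i$ of law $m_i$. By (A1), the free trajectory started from $X_i(0)$ can be realized, with additional independent randomness, so that it ends at $Y_i$ whenever $D_i=1$.

Give each pair $(i,A)$ an independent Poisson clock of rate $w_{i,A}$. We say that this clock *involves* the sites of $A\cup\{i\}$. When it rings, draw $y$ from $Q_i(X_i,\cdot)$ and accept it with probability $\lambda_{i,A}(X_i,X_A,y)/w_{i,A}$. Upon acceptance, site $i$ starts a new free trajectory from $y$. This constructs the process (1).

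Let $R$ be the set of sites $j$ such that $D_j=0$, or such that a clock involving $j$ rings in $[0,1]$. If $j\notin R$, then $X_j(1)=Y_j$ and the trajectory of $j$ is never consulted. So (5) holds with this set $R$.

It remains to dominate $R$ by a product measure, as in [12]. Fix $j$ and $S\subset[N]\setminus\{j\}$.

* Let $R'$ be the set of sites other than $j$ which belong to $R$ when the clocks involving $j$ are ignored.
* Let $T$ be the set of sites other than $j$ which are involved in a ringing clock that involves $j$.

Then $R\setminus j=R'\cup T$, and $R'$, $T$, $D_j$ are independent.

For a fixed $T_0\subset S$, the event $\{R'\cup T_0=S\}$ is independent of $(D_l)_{l\in T_0}$. If it occurs and all these variables vanish, then $R'=S$. Since $\alpha\le1/2$,

$$
\mathbb P(R'\cup T_0=S)\le2^{|T_0|}\,\mathbb P(R'=S).
$$

A clock $(i,A)$ involving $j$ adds at most $|A|$ sites to $T$. Taking the product over these clocks,

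$$
\mathbb P(R\setminus j=S)\le\mathbb P(R'=S)\prod\big(1+2^{|A|}w_{i,A}\big)\le e^{W}\,\mathbb P(R'=S).
$$

On the other hand, $R=S$ as soon as $R'=S$, $D_j=1$ and no clock involving $j$ rings. Hence

$$
\mathbb P(R=S)\ge\alpha e^{-W}\,\mathbb P(R'=S).
$$

It follows that $\mathbb P(j\notin R\mid R\setminus j)\ge q$. Revealing the sites one at a time, we obtain a coupling in which $R\subset S_{1-q}$. The monotonicity of $H(\cdot)$ concludes. ∎

**Theorem 6.** *Suppose that $\mu$ satisfies $\mathcal T(c)$. Then (3) holds with $\theta_t=\exp(-\alpha e^{-2W}\lfloor t\rfloor/c)$ under (A3), and with $\theta_t=e^{-\kappa t/c}$ if each component has resets at rate $\kappa$.*

*Proof.* Under (A3), Lemmas 4 and 5 give $H(\nu P_1|\mu)\le e^{-q/c}H(\nu|\mu)$. We iterate this bound and use that the entropy is non-increasing in time.

In the case of resets, give each site a reset clock of rate $\kappa$, and generate its coupled jumps by thinning a clock of rate $\lambda_+$. Let $G_i$ be the event that, during $[0,h]$, the reset clock of $i$ rings and all the other clocks are silent. These events are disjoint and have a common probability $p_h=\kappa h+o(h)$. On $G_i$, the state $X_h$ does not depend on $X_i(0)$. By (5) and (2),

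$$
H(\nu P_h|\mu)\le H(\nu|\mu)-p_h\sum_i\operatorname{Ent}^i_\mu f\le\Big(1-\frac{p_h}{c}\Big)H(\nu|\mu).
$$

Take $h=t/n$, iterate, and let $n\to\infty$ with $N$ fixed.

For the variance, apply the entropy bound to $\nu=(1+su)\mu$ with $u$ bounded and centered, and let $s\to0$. This gives $\mu\big((P_t^*u)^2\big)\le\theta_t\,\mu(u^2)$, where $P_t^*$ is the adjoint of $P_t$ in $L^2(\mu)$. The two operators have the same norm on centered functions. ∎

Theorem 2 follows from Theorems 1 and 6.

## 3 The tensorization inequality

We prove a stronger inequality, for whole trajectories. The relative entropy of a change of measure is a sum of costs, one for each component. We show that hiding component $i$ removes at least its own cost, up to an error governed by the distance between two filters.

The entropy calculus for mismatched filters goes back to Clark, Ocone and Coumarbatch [6]. Comparing subsystems through conditional expectations of the interaction is also the basis of Lacker's hierarchy [11].

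In this section, $C$ denotes constants which depend only on $\lambda_-$ and $\lambda_+$. We write $\|\pi-\pi'\|=\sup_B|\pi(B)-\pi'(B)|$ and

$$
\Psi(a,b)=a\log(a/b)-a+b .
$$

The function $\Psi$ is non-negative and jointly convex, and $\Psi(a,b)\le(a-b)^2/b$.

### 3.1 Entropy of the trajectories

Fix $x\in E$ and $n\in\mathbb N$. We view the network started at $x$ as a marked point process on $[0,n]$, with law $\mathbb P$ and natural filtration $(\mathcal F_t)$. The mark $z$ of a jump of site $j$ records its destination $y$ and whether the jump is free or coupled. Coupled jumps which leave the state unchanged are recorded too.

Let $\sigma_j(t,dz)$ be the kernel equal to $J_j(X_j(t-),dy)$ on free marks and to $Q_j(X_j(t-),dy)$ on coupled marks. The intensity of site $j$ under $\mathbb P$ is $\lambda_j(t,z)\sigma_j(t,dz)$. Here $\lambda_j(t,z)=1$ on free marks and $\lambda_j(t,z)=\lambda_j(X(t-),y)$ on coupled marks.

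We use two standard facts on non-explosive marked point processes in their natural filtration [2, 10].

* **(P1)** Suppose a law has intensity $b\,\sigma$, and a second law has a density with respect to it which is bounded above and away from zero. Then the second law has an intensity $a\,\sigma$, with $a/b$ bounded above and away from zero. Its relative entropy with respect to the first law, up to time $t$, is the expectation under the second law of $\int_0^t\!\int\Psi(a,b)\,d\sigma\,ds$.
* **(P2)** The intensity of a subfamily of the points, in its own filtration, is the predictable projection of the original intensity.

Let $\mathcal O^i_t$ be the $\sigma$-field generated by the jumps of the sites $j\ne i$ up to time $t$.

**Proposition 7.** *Under the assumptions of Theorem 1, every $\mathcal F_n$-measurable $F$ which is bounded above and away from zero satisfies*

$$
\Big(1-\frac{K\varepsilon}{\alpha^2}\Big)\operatorname{Ent}_{\mathbb P}F\le\sum_i\Big(\operatorname{Ent}_{\mathbb P}F-\operatorname{Ent}_{\mathbb P}\,\mathbb P(F|\mathcal O^i_n)\Big).
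$$

By homogeneity we may assume that $\mathbb Q=F\,\mathbb P$ is a probability measure. **From now on $\mathbb E$ is the expectation under $\mathbb Q$.** Let $\beta_j(t,z)\sigma_j(t,dz)$ be the intensities under $\mathbb Q$, and set

$$
c_j(t)=\int\Psi(\beta_j,\lambda_j)\,d\sigma_j,\qquad H_j=\int_0^n\mathbb Ec_j(t)\,dt .
$$

By (P1), $\operatorname{Ent}_{\mathbb P}F=\sum_jH_j$.

For real $u$ one has the Legendre inequality $u(a-b)\le\Psi(a,b)+b(e^u-1-u)$. Take $u=\pm v$ with $v\in[0,1]$ and integrate over the coupled marks, on which $\sigma_j$ has mass one. This gives

$$
v\int_{\rm coupled}|\beta_j-\lambda_j|\,d\sigma_j\le c_j+\lambda_+v^2,\qquad v\in[0,1].
\tag{6}
$$

### 3.2 Hiding one component

Fix $i$ and write $\mathcal O_t=\mathcal O^i_t$. For an integer $0\le k<n$, let $\mathbb P^k$ be the law which agrees with $\mathbb Q$ on $\mathcal F_k$ and follows the dynamics (1) afterwards. In particular $\mathbb P^0=\mathbb P$.

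Let $\pi_t$ and $\pi^k_t$ be the conditional laws of $X_i(t)$ given $\mathcal O_t$, under $\mathbb Q$ and $\mathbb P^k$ respectively. For $t\ge k$, set

$$
\tau^k_t=\|\pi_t-\pi^k_t\|,\qquad
A^k_t=H_{\mathcal F_t}(\mathbb Q|\mathbb P^k)-H_{\mathcal O_t}(\mathbb Q|\mathbb P^k),\qquad
b(t)=\sum_j\gamma_{ji}\,\mathbb Ec_j(t).
$$

The subscripts of $H$ indicate the $\sigma$-field to which both laws are restricted. The $i$-th term in Proposition 7 is $A^0_n$.

By the chain rule, $A^k_t$ is the expected relative entropy of the two conditional laws given $\mathcal O_t$. Pinsker's inequality then gives

$$
2\,\mathbb E(\tau^k_t)^2\le A^k_t .
\tag{7}
$$

**Lemma 8.** *There is an integrable function $g(t)\ge\mathbb Ec_i(t)$, which does not depend on $k$, such that for $k\le t\le n$,*

$$
\Big|A^k_t-\int_k^tg(s)\,ds\Big|\le C\int_k^t\Big(\varepsilon\,\mathbb E(\tau^k_s)^2+b(s)\Big)ds .
$$

*Proof.* For $j\ne i$ the kernel $\sigma_j$ is $\mathcal O$-predictable. Let $\bar\beta_j$ and $\bar\lambda_j$ be the $\mathcal O$-predictable projections of $\beta_j$ and $\lambda_j$ under $\mathbb Q$. Let $\lambda^k_j$ be the projection of $\lambda_j$ under $\mathbb P^k$. By (P1) and (P2),

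$$
A^k_t=\int_k^t\mathbb E\Big[\sum_jc_j-\sum_{j\ne i}\int\Psi(\bar\beta_j,\lambda^k_j)\,d\sigma_j\Big]ds .
$$

Define

$$
g(s)=\mathbb E\Big[\sum_jc_j-\sum_{j\ne i}\int\Psi(\bar\beta_j,\bar\lambda_j)\,d\sigma_j\Big].
$$

Since $\Psi$ is jointly convex, Jensen's inequality gives $\mathbb E\int\Psi(\bar\beta_j,\bar\lambda_j)\,d\sigma_j\le\mathbb Ec_j$. Hence $\mathbb Ec_i\le g\le\sum_j\mathbb Ec_j$.

The two integrands differ, for each $j\neq i$, by

$$
\Psi(\bar\beta_j,\lambda_j^k)-\Psi(\bar\beta_j,\bar\lambda_j)
=(\bar\beta_j-\bar\lambda_j)\log\frac{\bar\lambda_j}{\lambda^k_j}+\Psi(\bar\lambda_j,\lambda^k_j).
\tag{8}
$$

On free marks $\bar\lambda_j=\lambda^k_j=1$, so (8) vanishes.

On coupled marks, and for almost every $s$, the numbers $\bar\lambda_j$ and $\lambda_j^k$ are the integrals of the same function of $x_i$ against $\pi_s$ and $\pi^k_s$. This function has oscillation at most $\gamma_{ji}$, so $|\bar\lambda_j-\lambda^k_j|\le\gamma_{ji}\tau^k_s$. By (A2), and since $\gamma_{ji}\le\lambda_+$, the absolute value of (8) is at most

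$$
C\gamma_{ji}\Big(\tau^k_s\,|\bar\beta_j-\bar\lambda_j|+(\tau^k_s)^2\Big).
$$

As $\tau^k_s$ is $\mathcal O_s$-measurable, taking the expectation allows us to replace $|\bar\beta_j-\bar\lambda_j|$ by $|\beta_j-\lambda_j|$. Now apply (6) with $v=\tau^k_s$ and sum over $j$. ∎

### 3.3 Stability of the filter

Set

$$
G=\int_0^ng(t)\,dt,\qquad B=\int_0^nb(t)\,dt,\qquad e_k=\int_k^{k+1}\big(g(t)+b(t)\big)\,dt .
$$

Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb Q)$, and let $u_k=\|\tau^0_k\|_2$. Since the initial point is deterministic, $u_0=0$.

**Lemma 9.** *If $\varepsilon/\alpha^2$ is smaller than a constant depending only on $\lambda_-$ and $\lambda_+$, then*

$$
\int_0^n\mathbb E(\tau^0_t)^2\,dt\le\frac{C}{\alpha^2}\,(G+B).
$$

*Proof.* We assume $\varepsilon\le1$. Let $k$ be an integer and $t\in[k,k+1]$. We start from

$$
\tau^0_t\le\tau^k_t+\|\pi^k_t-\pi^0_t\|.
\tag{9}
$$

*Step 1: the discrepancy created after time $k$.* By (7) and Lemma 8,

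$$
\mathbb E(\tau^k_t)^2\le Ce_k+C\int_k^t\mathbb E(\tau^k_s)^2\,ds .
$$

Gronwall's lemma gives

$$
\|\tau^k_t\|_2\le C\sqrt{e_k}.
\tag{10}
$$

*Step 2: the discrepancy inherited from time $k$.* After time $k$, both $\mathbb P^k$ and $\mathbb P$ follow the dynamics (1). Their filters therefore evolve by the same Bayes map, started from $\pi_k$ and $\pi^0_k$ respectively. We make this map explicit.

Fix $o\in E_i$. Consider the reference dynamics in which $\lambda_j(X,y)$ is replaced by $\lambda_j(X^{i,o},y)$ for every $j\ne i$. Under it, the sites $j\ne i$ evolve autonomously. Given their trajectories, $X_i$ is a time-inhomogeneous PDMP. Let $\mathcal K_t$ be its transition kernel from time $k$ to time $t$.

Whatever its free trajectory, this PDMP has no coupled jump in $[k,k+1]$ with probability at least $e^{-\lambda_+}$. By (A1),

$$
\mathcal K_{k+1}(x_i,\cdot)\ge\alpha' m_i,\qquad\text{where }\alpha'=\alpha e^{-\lambda_+}.
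\tag{11}
$$

Let $\ell_t$ be the density on $(k,t]$ of the true dynamics with respect to the reference one. It is given by

$$
\log\ell_t=\sum_{j\ne i}\Bigg[\sum_{(s,y)}\log\frac{\lambda_j(X(s-),y)}{\lambda_j(X(s-)^{i,o},y)}
-\int_k^t\!\!\int\big(\lambda_j(X,y)-\lambda_j(X^{i,o},y)\big)\,Q_j(X_j,dy)\,ds\Bigg],
$$

where $(s,y)$ runs over the coupled jumps of $j$ in $(k,t]$. Let $n_j(t)$ be the number of these jumps. Then

$$
|\log\ell_t|\le Z_t:=\sum_j\gamma_{ji}\Big(\frac{n_j(t)}{\lambda_-}+t-k\Big),
$$

and $Z_t$ is $\mathcal O_t$-measurable.

Let $\mathcal M_t$ be the kernel obtained from $\mathcal K_t$ by weighting the trajectories of $X_i$ with $\ell_t$. It satisfies $e^{-Z_t}\mathcal K_t\le\mathcal M_t\le e^{Z_t}\mathcal K_t$. By the Bayes formula, $\pi^k_t$ and $\pi^0_t$ are the normalizations of $\pi_k\mathcal M_t$ and $\pi^0_k\mathcal M_t$.

Write $\tau=\tau^0_k$. We apply Lemma 10 of the Appendix, and use that a total variation distance is at most one and that $(e^{2Z}-1)^2\le e^{4Z}-1$. This gives

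$$
\|\pi^k_t-\pi^0_t\|\le\|\pi_k\mathcal K_t-\pi^0_k\mathcal K_t\|+3\sqrt{Y_t},\qquad
Y_t:=\min\big(1,\ \tau^2(e^{4Z_t}-1)\big).
\tag{12}
$$

The first term on the right is at most $\tau$. By (11), it is at most $(1-\alpha')\tau$ when $t=k+1$.

*Step 3: the effect of the observations.* The variable $Z_t$ is unbounded, and under $\mathbb Q$ it may well be large. The truncation in $Y_t$ allows us to charge this to the costs $c_j$.

The process $Y$ starts from $0$ and is non-decreasing. As long as $Y<1$, we have $\tau^2e^{4Z}=\tau^2+Y$. So $Y$ increases by at most $C\gamma_{ji}(\tau^2+Y)$ at a coupled jump of $j$, and at speed at most $4\varepsilon(\tau^2+Y)$ between jumps.

Applying (6) with $v=(\tau^2+Y)/2\in[0,1]$, we get

$$
v\int_{\rm coupled}\beta_j\,d\sigma_j\le2\lambda_+v+c_j .
$$

Compensating the jumps under $\mathbb Q$ therefore yields

$$
\mathbb EY_t\le C\int_k^t\Big(\varepsilon\,(u_k^2+\mathbb EY_s)+b(s)\Big)ds .
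$$

By Gronwall's lemma,

$$
\mathbb EY_t\le C(\varepsilon u_k^2+e_k).
\tag{13}
$$

*Step 4: summation.* Combining (9), (10), (12) and (13), we obtain

$$
\sup_{t\in[k,k+1]}\|\tau^0_t\|_2\le C(u_k+\sqrt{e_k}),\qquad
u_{k+1}\le(1-\alpha'+C\sqrt\varepsilon)\,u_k+C\sqrt{e_k}.
$$

If $\varepsilon/\alpha^2$ is small enough, then $C\sqrt\varepsilon\le\alpha'/2$. Since $u_0=0$, the sequence $(u_k)$ is then bounded by the convolution of $(C\sqrt{e_k})$ with a geometric sequence of sum $2/\alpha'$. Young's inequality gives

$$
\sum_ku_k^2\le\frac{C}{\alpha^2}\sum_ke_k=\frac{C}{\alpha^2}(G+B).
$$

Together with the first bound of this step, this proves the lemma. ∎

### 3.4 Conclusion

*Proof of Proposition 7.* Lemma 8 with $k=0$ and Lemma 9 give

$$
A^0_n\ge G-\frac{C\varepsilon}{\alpha^2}(G+B)-CB .
$$

Recall that $G\ge H_i$ and $B=\sum_j\gamma_{ji}H_j$. Hence, when $\varepsilon/\alpha^2$ is small enough,

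$$
A^0_n\ge\Big(1-\frac{C\varepsilon}{\alpha^2}\Big)H_i-C\sum_j\gamma_{ji}H_j .
$$

Sum over $i$, use $\sum_i\gamma_{ji}\le\varepsilon$, and take $K$ large enough. ∎

*Proof of Theorem 1.* Let $f$ be bounded above and away from zero, and apply Proposition 7 to $F=f(X_n)$. The vector $X_{-i}(n)$ is $\mathcal O^i_n$-measurable, so

$$
\operatorname{Ent}_{\mathbb P}\,\mathbb P(F|\mathcal O^i_n)\ge\operatorname{Ent}_{\mathbb P}\,\mathbb P\big(F|X_{-i}(n)\big).
$$

This proves (2) for such $f$ and for $\nu_n=P_n(x,\cdot)$.

For any law $\nu$, the quantity $\operatorname{Ent}^i_\nu f$ is the infimum of $\nu\big(\Psi(f,h)\big)$ over positive functions $h$ of $x_{-i}$. It is attained at $h=\nu(f|x_{-i})$. Choose a version $h_i$ of $\mu(f|x_{-i})$ with the same bounds as $f$. Then

$$
\operatorname{Ent}_{\nu_n}f\le c\sum_i\nu_n\big(\Psi(f,h_i)\big).
$$

Since $\nu_n\to\mu$ in total variation, we obtain (2) for $\mu$.

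For a general $f$, apply (2) to $f_m=(f\vee m^{-1})\wedge m$. Then $\operatorname{Ent}f_m\to\operatorname{Ent}f$ by dominated convergence. The conditional expectations converge in $L^1$, so Fatou's lemma gives $\limsup_m\operatorname{Ent}^if_m\le\operatorname{Ent}^if$. ∎

**Remark.** Assumption (A1) and the smallness of $\varepsilon$ only serve to make the constant uniform in time. Taking $u=\pm v/s$ in the Legendre inequality replaces the right side of (6) by $sc_j+C_sv^2$, for any $s>0$. Choose $s$ small in terms of $\varepsilon$ and $\lambda_\pm$, and let $\mathcal A_t$ be the sum over $i$ of the quantities $A^0_t$. The proof of Lemma 8 and (7) then give

$$
\mathcal A_t'\ge\tfrac12\sum_j\mathbb Ec_j(t)-C'\mathcal A_t,
$$

where $C'$ depends only on $\varepsilon$ and $\lambda_\pm$. Thus, under (A2) alone and for any interaction strength, $P_n(x,\cdot)$ satisfies $\mathcal T(2e^{C'n})$, uniformly in $N$.

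## 4 Examples

### 4.1 A network of TCP processes

*Proof of Proposition 3.* The free component has generator $f'(x)+x\big(f(\delta x)-f(x)\big)$. We check a Doeblin condition at time $3$, using one unit of time for each of three steps. Estimates of this kind can be found in [1].

First, $m(t)=\mathbb E_xX_t$ satisfies $m'\le1-(1-\delta)m^2$. So $m(1)$ is bounded uniformly in $x$, and there is $M=M(\delta)$ such that $X_1\le M$ with probability at least $1/2$.

Second, let $s=(1-\delta)/4$ and choose $r$ with $\delta^r(M+1)\le s/2$. Starting from $x\le M$, consider the event that there are exactly $r$ jumps in $[0,1]$, all of them in $[1-s/2,1]$. On this event the rate is always at most $M+1$, and it is at least $\delta^r/2$ at each jump. The probability of the event is therefore bounded below in terms of $\delta$, and on it $X_1\le s$.

Third, start from $x\le s$. The density of having a single jump in $[0,1]$, at a time $u\in[1/2,1]$, is at least $e^{-2}/2$. In that case $X_1=\delta x+1-(1-\delta)u$. As $u$ varies, this covers the interval $[\delta+s,(1+\delta)/2]$, which has length $s$ and does not depend on $x$.

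So (A1) holds after a rescaling of time by a factor $3$. Let $Q_i(x_i,\cdot)$ move $x_i$ to $\delta x_i$ with probability $g(x_i)$, and leave it in place otherwise. Let $\lambda_i=a+\sum_jh_{ij}$, and take $\varepsilon_0\le1$. In the new time unit,

$$
\lambda_-=3a,\qquad\lambda_+=3(a+1),\qquad\varepsilon\le3\varepsilon_0 .
$$

Assumption (A3) holds with sets $A$ of size at most one and $W=3(a+4)$. Theorems 1 and 2 apply once $\varepsilon_0$ is small enough. ∎

### 4.2 Age-dependent neurons

Let $x_i\ge0$ be the time elapsed since the last spike of neuron $i$. It increases at unit speed, and is reset to $0$ at rate

$$
\mathbf 1_{x_i\ge r}\big(\kappa+\lambda_i(x)\big),
$$

where $r\ge0$ is a refractory period. We put the rate $\kappa\mathbf 1_{x_i\geq r}$ in the free component. Requiring exactly one spike in $[0,r+1]$, located in $[r,r+1]$, gives a Doeblin condition at time $r+1$.

If $r=0$, the second case of Theorem 2 applies to any rates satisfying (A2) with $\varepsilon$ small.

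For a general $r$, consider

$$
\lambda_i(x)=\varphi\Big(\sum_{j\ne i}a_{ij}h(x_j)\Big),\qquad|h|\le1 .
$$

Here $\varphi(u)=\sum_k\varphi_ku^k$ is analytic near $0$ with $\varphi_0>0$, as is the case for the logistic function. Let $\eta$ bound the row and column sums of $(|a_{ij}|)$. For small $\eta$, (A2) holds and $\varepsilon=O(\eta)$.

Expand $\lambda_i$ into the monomials $\varphi_k\prod_{l\le k}a_{ij_l}h(x_{j_l})$. To each monomial with $k\ge1$ add its bound $|\varphi_k|\prod_l|a_{ij_l}|$, which makes it non-negative, and subtract the total from $\varphi_0$. Before the rescaling of time, this gives (A3) with

$$
W=\varphi_0+\sum_{k\ge1}2^{k+1}(k+1)|\varphi_k|\eta^k,
$$

which is finite for small $\eta$. So (3) holds uniformly over $N$ and over all such synaptic graphs.

### 4.3 A network with small rates

The dependence on $\lambda_-$ in Theorem 2 cannot be removed. Take $E_i=\{0,1\}$ on a cycle of $N\ge2$ sites. Free jumps send a site to $0$ at rate $1$. Coupled jumps send it to $1$ at rate $p+\varepsilon x_{i-1}$, where $\varepsilon\in(0,1)$ is fixed and as small as we like.

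Assumptions (A1) and (A3) hold uniformly in $N$ and in $p\le1$. The synchronous coupling contracts the expected Hamming distance at rate $1-\varepsilon$, whatever $p$.

Write $\mathbf 0$ and $\mathbf 1$ for the constant configurations. Stationarity gives $\mu(x_i=1)\le p/(1-\varepsilon)$, hence $\mu(x\ne\mathbf 0)\le Np/(1-\varepsilon)$. One spontaneous jump followed by $N-1$ induced ones leads from $\mathbf 0$ to $\mathbf 1$. So $\mu(\mathbf 1)\ge c\,p$ for small $p$, with $c=c(N,\varepsilon)>0$.

Let $\nu$ be the Dirac mass at $\mathbf 1$. Then $H(\nu|\mu)\le\log(1/p)+O(1)$ as $p\to0$. At time $t$, some site has not yet been sent to $0$ with probability $1-(1-e^{-t})^N$. Testing on the event $\{x\neq\mathbf 0\}$,

$$
H(\nu P_t|\mu)\ge\big(1-(1-e^{-t})^N\big)\log\frac{1-\varepsilon}{Np}-\log2 .
$$

Therefore

$$
\liminf_{p\to0}\frac{H(\nu P_t|\mu)}{H(\nu|\mu)}\ge1-(1-e^{-t})^N,
$$

and the right side tends to $1$ as $N\to\infty$, for every $t$. A dimension-free contraction by coupling thus does not imply a dimension-free decay of the entropy.

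## Appendix

### Perturbation of the Bayes formula

**Lemma 10.** *Let $\mathcal K$ be a Markov kernel, and let $\mathcal M$ be a kernel with $e^{-Z}\mathcal K\le\mathcal M\le e^{Z}\mathcal K$. For a probability measure $\pi$, set $T\pi=\pi\mathcal M/\pi\mathcal M1$. Then*

$$
\|T\pi-T\pi'\|\le\|\pi\mathcal K-\pi'\mathcal K\|+3(e^{2Z}-1)\|\pi-\pi'\|.
$$

*Proof.* Let $\Delta=\pi-\pi'$, and let $|\cdot|_1$ denote the total mass of the absolute value of a signed measure. We have

$$
T\pi-T\pi'=\frac{\Delta\mathcal M-(\Delta\mathcal M1)\,T\pi'}{\pi\mathcal M1}.
$$

The denominator is at least $e^{-Z}$. Moreover $|\Delta(\mathcal M-\mathcal K)|_1\le(e^Z-1)|\Delta|_1$. Since $\Delta\mathcal K1=0$, the same bound holds for $|\Delta\mathcal M1|$. Hence

$$
|T\pi-T\pi'|_1\le e^Z\Big(|\Delta\mathcal K|_1+2(e^Z-1)|\Delta|_1\Big)\le|\Delta\mathcal K|_1+3(e^{2Z}-1)|\Delta|_1,
$$

where we used $|\Delta\mathcal K|_1\le|\Delta|_1$. Dividing by $2$ concludes. ∎
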